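\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\title{A Ladner Theorem for Poor Man's Logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newenvironment{proof}{\noindent {\bf Proof.}\quad}{\ \nolinebreak\hfill$\Box$\medskip}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Fle}[1]{{\cal F}_{\leq #1}}
\newcommand{\Fser}{{\cal F}_{\geq 1}}
\newcommand{\Tree}{{\cal T}}
\newcommand{\ALEN}{${\cal ALEN}$}
\newcommand{\true}{\mathit{true}}
\newcommand{\false}{\mathit{false}}
\newcommand{\md}{\mathit{md}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}
\maketitle

\begin{abstract}
Poor man's logic is the fragment of modal logic that has only literals, $\wedge$, $\Box$, and $\Diamond$. Hemaspaandra proved that its satisfiability problem is PSPACE-complete on frames with at most two successors per world, by a reduction that fails as soon as a third successor is available. We show that the hardness survives every constant bound. For each $k$, it is PSPACE-hard to distinguish one-variable poor man's formulas that are satisfiable on the full binary tree from those that have no model with at most $k$ successors per world. So every logic between the logic of these frames and the logic of the binary tree has a PSPACE-hard poor man's fragment. If the binary tree may have leaves, then $k$ can be as large as $N^{1-\varepsilon}$ for formulas of length $N$, even without variables. This cannot be raised to a linear function unless the polynomial hierarchy collapses. If the tree may not have leaves, the problem is in P already for $k = 7N^{2/3}$.
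\end{abstract}

\section{Introduction}

Ladner's theorem~\cite{ladner} gives a lower bound for a whole interval of logics at once: every logic between K and S4 is PSPACE-hard. The reason is that his reduction has slack. A true quantified Boolean formula is mapped to a formula with a very special model, and a false one to a formula with no model at all. Theorems of this kind are known for many other intervals; see for example~\cite{jerabek,rybakov,shapirovsky}.

Without disjunction, the situation is different. Formulas built from literals, $\wedge$, $\Box$, and $\Diamond$ were named poor man's formulas by Hemaspaandra~\cite{hem01}. Their satisfiability problem is coNP-complete on the class of all frames~\cite{ss,dhlsnn}. Hemaspaandra showed that it is in P if every world has a successor, but PSPACE-complete if every world has at most two successors. From the last result she obtained the PSPACE-completeness of the description logic \ALEN, which had been left open in~\cite{dlnn}.

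Her reduction has no slack. It fills both successors of each world, so that every further diamond has to reuse one of them. As she points out, the argument breaks down when there is room for a third successor. Later work classified modal satisfiability for all finite sets of Boolean connectives over K and KD~\cite{hss} (see also the survey~\cite{survey}), and for the full language over all universal Horn classes of frames~\cite{hs,mok}. As far as we know, no Ladner-type theorem has been proved for poor man's logic, and it has remained unclear whether PSPACE-hardness requires a bound on the number of successors that is met exactly.

We show that it does not. Let $N$ be the length of the formula. Our results are the following.
\begin{enumerate}
\item For every $k\geq 2$, it is PSPACE-hard to distinguish one-variable poor man's formulas that are satisfiable on the full infinite binary tree from those that are not satisfiable on any frame with at most $k$ successors per world (Theorem~\ref{main}). Hence poor man's satisfiability is PSPACE-hard for \emph{every} class of frames of bounded branching that contains this tree.
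\item For every $\varepsilon>0$, it is PSPACE-hard to distinguish poor man's formulas that are satisfiable on some finite binary tree from those that are not satisfiable with at most $N^{1-\varepsilon}$ successors per world (Theorem~\ref{dead}).
\item The second result is essentially optimal. With a bound that is linear in $N$, the problem lies in the polynomial hierarchy (Theorem~\ref{linear}).
\item The first two results cannot be merged unless $\mathrm{P}=\mathrm{PSPACE}$. For the full infinite binary tree, the problem with bound $7N^{2/3}$ is in P (Theorem~\ref{easy}).
\end{enumerate}
Each of the first two results implies Hemaspaandra's lower bound. The last section gives consequences for \ALEN\ and for other restrictions on the number of successors.

Both hardness proofs start from the interactive protocol for PSPACE~\cite{lfkn,shamir,shen}. Condon et al.~\cite{cfls} used this protocol earlier to show that certain approximation problems are PSPACE-hard. For the first result we also need the Borsuk--Ulam theorem, which Dinur, Regev, and Smyth~\cite{drs} used, through Kneser graphs, to prove hardness of approximate coloring. We do not need the PCP theorem.

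\section{Definitions}

We follow the conventions of~\cite{hem01}, and write $[n]$ for $\{1,\ldots,n\}$.

\subsection*{Syntax}
A \emph{poor man's formula} is built from literals $p$ and $\ol{p}$ using $\wedge$, $\Box$, and $\Diamond$. In Section~\ref{s:dead} we also allow the constants $\true$ and $\false$. The length $|\phi|$ is the number of occurrences of literals, constants, and operators in $\phi$, and $\md(\phi)$ is its modal depth.

Conjunctions have arbitrary arity and are never directly nested. A \emph{node} of $\phi$ is an occurrence of a subformula that is not a conjunction. Its \emph{depth} is the number of modal operators in whose scope it lies. A node of the form $\Diamond\xi$ is a \emph{diamond}. If $X$ is a set of nodes and $Y$ is a set of diamonds in $X$, then $X/Y$ consists of the conjuncts of all $\psi$ with $\Box\psi\in X$ and the conjuncts of all $\xi$ with $\Diamond\xi\in Y$.

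\subsection*{Semantics}
We use the usual Kripke semantics. For a class of frames ${\cal F}$, a formula is ${\cal F}$ \emph{satisfiable} if it is true at some world of some model based on a frame in ${\cal F}$. A set of nodes stands for its conjunction. A \emph{dead end} is a world without successors. We write $\Fle{k}$ for the class of frames with at most $k$ successors per world, and $\Fser$ for the class of frames without dead ends. A \emph{binary tree} is a tree in $\Fle{2}$. The \emph{full binary tree} $\Tree$ has the binary strings as its worlds, and the successors of $w$ are $w0$ and $w1$.

\subsection*{Gap Problems}
A QBF is a closed quantified Boolean formula. We say that it is \emph{PSPACE-hard to distinguish} $A$ from $B$ if some polynomial-time function maps all true QBFs into $A$ and all false QBFs into $B$. In that case every set that contains $A$ and is disjoint from $B$ is PSPACE-hard.

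\section{A Robust Version of Quantified Satisfiability}

Our reductions are described as games. One player, Builder, distributes diamonds over the successors of a world. The other, Spoiler, chooses the successor at which play continues.

It is natural to let Builder choose the values of existential variables, with each value corresponding to a way of dividing the diamonds over two successors. The trouble is that with four successors she can use the common refinement of both divisions, and so play both values at once. We therefore give Builder a different task. Spoiler will try to prove that a QBF is false, and Builder will issue challenges. If he lies, she needs to avoid only a few bad challenges. If he tells the truth, it does not matter which challenges he gets.

The following lemma is Shen's version~\cite{shen} of Shamir's protocol~\cite{shamir}, written as a system of equations. We include the proof because we need this particular form.

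\begin{lemma}
\label{protocol}
Given a QBF $\Phi$, we can compute in polynomial time a number $m$, a set $C\subseteq[m]$ of \emph{challenge positions}, and a list $E$ of equations in $y_1,\ldots,y_m$. Each equation has the form $y_a=0$, $y_a=1$, $y_a=y_b$, or $y_a=y_b\circ y_c$ with $\circ\in\{+,-,\cdot\}$. For every prime $q$, the following hold over $\Z_q$.
\begin{enumerate}
\item If $\Phi$ is false, there are functions $\sigma_t$, for $t\notin C$, such that $y$ solves $E$ whenever $y_t=\sigma_t(y_1,\ldots,y_{t-1})$ for all $t\notin C$.
\item If $\Phi$ is true, there are sets $B_t=B_t(y_1,\ldots,y_{t-1})\subseteq\Z_q$ of size at most three, for $t\in C$, such that every solution $y$ of $E$ has $y_t\in B_t$ for some $t\in C$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $\Phi$ is prenex, with variables $x_1,\ldots,x_n$ quantified in this order, and that its matrix is in CNF with at most three occurrences of each variable. (Replace the occurrences of $x$ by new innermost existential variables, and tie these to $x$ by a cycle of implications.) Reading $\ol{x}$ as $1-x$, let
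\[P_0=\prod_{\text{clauses }\gamma}\Bigl(1-\prod_{\ell\in\gamma}(1-\ell)\Bigr).\]
For a polynomial $P$, let $P^0$ and $P^1$ be the results of substituting $0$ and $1$ for $x_i$. Define three operators on $x_i$:
\[L_iP=(1-x_i)P^0+x_iP^1,\qquad \forall_iP=P^0P^1,\qquad \exists_iP=P^0+P^1-P^0P^1.\]
For $i=n,\ldots,1$, apply first $L_1,\ldots,L_n$ and then $\forall_i$ or $\exists_i$, according to the quantifier of $x_i$. This gives a sequence $P_0,P_1,\ldots,P_r$. The quantifier operators are applied only to multilinear polynomials, so every $P_j$ has degree at most three in each variable. The operators $L_i$ preserve values on $\{0,1\}^n$, so $P_r$ is the constant $1$ if $\Phi$ is true and $0$ if $\Phi$ is false.

The positions are arranged in rounds $j=r,\ldots,1$. Round $j$ starts with a point $a\in\Z_q^n$ and a value $v$, which represent the claim $P_j(a)=v$. Initially $a=0$ and $v=0$. Suppose that $P_j$ arises from $P_{j-1}$ by an operator on $x_i$. The round consists of four positions for the coefficients of a polynomial $g$ of degree at most three, followed by one challenge position $e$. Depending on the operator, we require that $v$ equals
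\[(1-a_i)g(0)+a_ig(1),\qquad g(0)g(1),\qquad\text{or}\qquad g(0)+g(1)-g(0)g(1).\]
Then $a_i$ is replaced by $e$ and $v$ by $g(e)$. After the last round we require $v=P_0(a)$. All requirements are equalities between arithmetic circuits of polynomial size. We obtain $E$ by appending one position for each gate.

In round $j$, let $g^*$ be the polynomial in $x_i$ that results from $P_{j-1}$ by fixing the other variables according to $a$. It depends only on earlier positions. If $\Phi$ is false, the initial claim is correct. Choosing $g=g^*$ in every round and evaluating the gates correctly satisfies $E$, whatever the challenges are.

If $\Phi$ is true, the initial claim is wrong. For the challenge position $t$ of round $j$, let $B_t=\{e \mid g(e)=g^*(e)\}$ if $g\neq g^*$, and $B_t=\emptyset$ otherwise. In a solution of $E$ the final claim is correct, so some round turns a wrong claim into a correct one. In that round $g\neq g^*$ and $g(e)=g^*(e)$, that is, $y_t\in B_t$.
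\end{proof}

\section{Poor Man's Logic on Trees with Dead Ends}
\label{s:dead}

We begin with finite binary trees. Here the proof is simpler and the gap is larger.

\begin{theorem}
\label{dead}
Let $0<\varepsilon<1$. It is PSPACE-hard to distinguish poor man's formulas $\phi$ that are satisfiable on a finite binary tree from those that have no model with at most $|\phi|^{1-\varepsilon}$ successors per world. This holds for formulas with constants and no variables, and also for formulas with one variable and no constants.
\end{theorem}

\begin{proof}
We go through the following game.
\begin{quote}
COVERING GAME: We are given nonempty indexed families ${\cal S}_1,\ldots,{\cal S}_n$ of subsets of $[g]$. In round $t$ of the \emph{$k$-game}, Builder colors the members of ${\cal S}_t$ with at most $k$ colors. Spoiler picks a color that she used and collects all members of that color. He wins if the sets he collects cover $[g]$.
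\end{quote}
Covering can be expressed by the existence of a long path. This is the idea behind the coNP lower bound of Donini et al.~\cite{dhlsnn}. Let
\[\phi=\Box^{n+g}\false\ \wedge\ \bigwedge_{t=1}^n\Box^{t-1}\bigwedge_{S\in{\cal S}_t}\Diamond\bigwedge_{i\in S}\Box^{n-t+i-1}\Diamond\true,\]
where an empty conjunction is $\true$.

If $\phi$ is $\Fle{k}$ satisfiable, then Builder wins the $k$-game. She starts at a world $w_0$ that satisfies $\phi$. In round $t$ she colors each $S\in{\cal S}_t$ by a successor of $w_{t-1}$ that witnesses its diamond, and Spoiler's choice determines $w_t$. The world $w_n$ satisfies $\Box^g\false$, and it satisfies $\Box^{i-1}\Diamond\true$ for every covered $i$. If every $i$ were covered, there would be a path of length $g$ from $w_n$, which is impossible.

If Builder wins the $2$-game, then $\phi$ is satisfiable on a finite binary tree. Take the tree of all plays that follow her strategy. At each leaf choose an uncovered $i$ and attach a path with $i-1$ edges. The former leaf now satisfies $\Box^g\false$, and $\Box^{i'-1}\Diamond\true$ for every $i'\neq i$. So $\phi$ holds at the root.

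Given a QBF $\Phi$ and a number $k\geq2$, we now construct a game such that Builder wins the $2$-game if $\Phi$ is true, and Spoiler wins the $k$-game if $\Phi$ is false. Let $s=\lfloor\log_2k\rfloor+1$, so that $k<2^s\leq2k$. Apply Lemma~\ref{protocol} with a prime $q$ between $s^2$ and $2s^2$.

For $t\notin C$, represent $y_t$ in binary by Boolean variables. For $t\in C$, we allow only values $y_t<s^2$ and write them with two \emph{digits} in base $s$. Each digit $\delta$ is represented by Boolean variables $o_{\delta,0},\ldots,o_{\delta,s-1}$, exactly one of which should be true. Using auxiliary variables, construct a CNF formula $\Gamma$, of size polynomial in $|\Phi|+s$, that says that the representation is valid and that $y$ solves $E$.

The elements to be covered are the clauses of $\Gamma$ and the triples $(\delta,e,b)$, where $\delta$ is a digit, $0\leq e<s$, and $b\in\{0,1\}$. We go through the Boolean variables in the order of their positions and digits, with the auxiliary variables last. There are two kinds of rounds.
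\begin{itemize}
\item Each variable has a round with two sets, one for each of its literals. The set of a literal consists of the clauses that contain it. The set of $\ol{o_{\delta,e}}$ also contains $(\delta,e,0)$ and $(\delta,e,1)$.
\item Just before the variables of a digit $\delta$ there is a \emph{pigeonhole round}. It has the $2^s$ sets $S_v=\{(\delta,e,v_e)\mid 0\leq e<s\}$, for $v\in\{0,1\}^s$.
\end{itemize}

Suppose that $\Phi$ is false. In the round of a variable, Spoiler can collect whichever literal he wants. In the pigeonhole round of $\delta$, two different sets $S_v$ and $S_{v'}$ get the same color, since $2^s>k$. He picks this color and gives $\delta$ a value $e$ with $v_e\neq v'_e$. This covers $(\delta,e,0)$ and $(\delta,e,1)$, and the literals $\ol{o_{\delta,e'}}$ for $e'\neq e$ cover the other triples of $\delta$. For $t\notin C$ he follows $\sigma_t$. Then $y$ solves $E$, so he can set the auxiliary variables to cover all clauses.

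Suppose that $\Phi$ is true. Builder always gives the two literals of a variable different colors, so that Spoiler's choices define an assignment. We may assume that his representation of $y$ is valid, since otherwise he loses. In the pigeonhole round of $\delta$, Builder can \emph{forbid} any one value $e$ by coloring $S_v$ with $v_e$. Spoiler then gets only one of $(\delta,e,0)$ and $(\delta,e,1)$, and so he must make $o_{\delta,e}$ false.

Consider a challenge position $t$. Since $|B_t|\leq3$, at most one value is the first digit of two or more elements of $B_t$. Builder forbids that value. After that, at most one element of $B_t$ has the first digit that Spoiler chose, and she forbids its second digit. (If there is nothing to forbid, she forbids $0$.) Thus $y_t\notin B_t$ for all $t\in C$. So $y$ does not solve $E$, and some clause remains uncovered.

Both $n$ and $g$ are polynomial in $|\Phi|+s$, and each round has at most $2k$ sets. Hence $|\phi|\leq k(|\Phi|+\log_2k)^c$ for an absolute constant $c$. Take $k=|\Phi|^a$, where the constant $a$ is so large that $|\phi|\leq k^{1+\varepsilon}$. Then $|\phi|^{1-\varepsilon}\leq k$, and $\phi$ can be computed in polynomial time.

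For the version with one variable, replace $\true$ by $p$ and $\false$ by $p\wedge\ol{p}$. The new formula implies the old one, and the two are equivalent if $p$ is true everywhere. Only the constant $c$ is affected.
\end{proof}

Can the gap be made linear? That is unlikely, since a formula cannot have many diamonds at many different depths.

\begin{theorem}
\label{linear}
Given a poor man's formula of length $N$ and a number $k\geq1$, we can decide $\Fle{k}$ satisfiability in alternating polynomial time with $O(1+N/k)$ alternations. In particular, if Theorem~\ref{dead} holds with $\alpha|\phi|$ in place of $|\phi|^{1-\varepsilon}$ for some $\alpha>0$, then PSPACE equals the polynomial hierarchy.
\end{theorem}

\begin{proof}
A set $X$ of nodes is $\Fle{k}$ satisfiable if and only if it contains neither $\false$ nor two complementary literals, and its diamonds can be partitioned into at most $k$ nonempty classes $Y$ such that each $X/Y$ is $\Fle{k}$ satisfiable. Start with the conjuncts of the input. At each step, guess the partition existentially and choose a class universally. If $X$ has at most $k$ diamonds, no guess is needed, because the partition into singletons is best. The sets $X$ along a computation path are disjoint, so there are at most $N/k$ guesses on each path.
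\end{proof}

\section{Poor Man's Logic on Trees without Dead Ends}

The last proof depends on dead ends. They allow a formula to check that Spoiler has met \emph{all} of his obligations. On $\Tree$ we have to do without this check. The following is our main theorem.

\begin{theorem}
\label{main}
For every $k\geq2$, it is PSPACE-hard to distinguish poor man's formulas that are satisfiable on $\Tree$ from those that are not $\Fle{k}$ satisfiable. This holds for formulas with one variable and no constants.
\end{theorem}

\begin{corollary}
\label{interval}
Let $L$ be any modal logic that contains the logic of $\Fle{k}$ for some $k$ and is contained in the logic of $\Tree$. Then $L$-consistency of one-variable poor man's formulas is PSPACE-hard.
\end{corollary}

Neither assumption can be dropped, unless $\mathrm{P}=\mathrm{PSPACE}$, since poor man's satisfiability is in P for both $\Fser$ and $\Fle{1}$~\cite{hem01}.

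\subsection*{A Game with Chips}
A \emph{board} consists of a finite set of chips, a sequence of steps, and a \emph{conflict graph} on the chips present after the last step. All of this is fixed before play begins. Initially all chips are alive. In the $k$-game, the steps work as follows.
\begin{itemize}
\item In a \emph{replacement}, every chip is replaced by a prescribed, possibly empty, set of new chips. A new chip is alive if and only if the chip it replaces was alive.
\item In a \emph{split of order $d$} on a prescribed set $A$ of chips, Builder colors the living chips of $A$ with colors from $[k^d]$. Spoiler names a color, and the chips of $A$ with any other color die.
\end{itemize}
Spoiler wins if two chips that are adjacent in the conflict graph are alive at the end. Orders are written in unary.

\begin{lemma}
\label{board}
Given a board, we can compute in polynomial time a one-variable poor man's formula $\phi$ with the following properties. If Builder wins the $2$-game, then $\phi$ is satisfiable at the root of $\Tree$. If $\phi$ is $\Fle{k}$ satisfiable, then Builder wins the $k$-game.
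\end{lemma}

\begin{proof}
In this proof an empty conjunction stands for $p$. We assign a formula $\psi_u$ to each chip $u$ at each moment, working backwards. Number the conflict edges $1,2,\ldots$, and orient them arbitrarily. At the end, $\psi_u$ is the conjunction of $\Box^ip$ for every edge $i$ leaving $u$ and $\Diamond^i\ol{p}$ for every edge $i$ entering $u$. (This is a one-variable form of the encoding of graphs in~\cite[Theorem 3.2]{hem01}.) Before a replacement, $\psi_u$ is the conjunction of the formulas of the chips that replace $u$. Before a split of order $d$ on $A$, it is $\Diamond^d\psi'_u$ if $u\in A$ and $\Box^d\psi'_u$ if $u \notin A$, where $\psi'_u$ is the formula of $u$ after the split. Let $\Delta$ be the sum of the orders of all splits, and let
\[\phi=\bigwedge_{u\text{ initial}}\psi_u\ \wedge\ \bigwedge_{i=0}^{\Delta-1}\Box^i\Diamond p.\]
Every new chip replaces exactly one old chip, so $\phi$ has polynomial length.

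Suppose that Builder wins the $2$-game, and fix a winning strategy. Identify the colors in a split of order $d$ with the strings in $\{0,1\}^d$. Then a world $w$ of $\Tree$ at depth $\Delta$ is a sequence of moves for Spoiler, and it determines an independent set of surviving chips. Make $p$ true at all worlds of depth at most $\Delta$. At the worlds $i\geq1$ steps below $w$, make $p$ false if and only if edge $i$ exists and enters a chip that survives the play $w$. By backward induction, at every moment the formulas of the living chips hold at the world given by Spoiler's moves so far. So $\phi$ holds at the root.

Suppose that $\phi$ is $\Fle{k}$ satisfiable. Builder maintains a world at which the formulas of all living chips hold. At a split of order $d$, at least one and at most $k^d$ worlds are reachable from it in exactly $d$ steps. She lists them as $w_1,\ldots,w_{k^d}$, with repetitions if necessary. She gives each living $u\in A$ a color $i$ such that $\psi'_u$ holds at $w_i$, and she moves to the world that Spoiler names. Since $\Box^ip\wedge\Diamond^i\ol{p}$ is unsatisfiable, she wins.
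\end{proof}

It is convenient to have one derived step. In a \emph{filter}, certain pairs of distinct chips are declared \emph{incompatible}, and we perform a split of order one on each such pair in turn. Filters play the role of the consistency graph of Feige et al.~\cite{fglss}. They have two properties.
\begin{itemize}
\item In the $2$-game, Builder can ensure that no incompatible pair survives the filter. She gives the two chips different colors whenever both are alive.
\item In the $k$-game, Spoiler can keep alive any set of pairwise compatible living chips. Each pair contains at most one of these chips, and he names its color.
\end{itemize}

\subsection*{Two Families of Graphs}
The first family replaces the check that all obligations are met. Each vertex is responsible for a constant number of obligations, and the chromatic number collapses if the vertices responsible for any single obligation are removed. We use the Borsuk--Ulam theorem in the form due to Lyusternik and Shnirel'man: if the sphere $S^\kappa$ is covered by at most $\kappa+1$ closed sets, then one of them contains two antipodal points~\cite[Theorem 2.1.1]{matousek}. The construction is a discrete Borsuk graph, in the spirit of the topological proofs of Kneser's conjecture~\cite{matousek}. The passage from edges to cliques follows a product argument of Alon, Frankl, and Lov\'asz~\cite{afl}.

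\begin{lemma}
\label{borsuk}
Fix $j,\kappa\geq1$. Given $n>\kappa$, we can construct in time polynomial in $n$ a graph $G$, and for each vertex $x$ a set $Z(x)\subseteq[n]$ of size at most $j\kappa$, such that:
\begin{enumerate}
\item for each $i\in[n]$, the vertices $x$ with $i\notin Z(x)$ induce a $2^j$-colorable graph, and
\item every assignment of $\kappa$ colors to the vertices of $G$ has a monochromatic clique of size $2^j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call $v\in\{-1,0,1\}^n$ \emph{simple} if it has at most $\kappa$ zeros and its nonzero entries change sign at most $\kappa$ times. There are $n^{O(\kappa)}$ simple vectors, and they are easy to list. Call $v$ and $v'$ \emph{opposed} if $v_iv'_i\leq0$ for all $i$. Since $n>\kappa$, no simple vector is opposed to itself.

We claim that every assignment of $\kappa$ colors to the simple vectors gives two opposed vectors the same color. View $S^\kappa$ as the set of real polynomials of degree at most $\kappa$ whose coefficient vector has norm one. No such polynomial vanishes at $\kappa+1$ points. By compactness there is a $\theta>0$ such that every $f\in S^\kappa$ has $|f(i)|\leq\theta$ for at most $\kappa$ values $i\in[n]$. Let $v(f)_i$ be the sign of $f(i)$ if $|f(i)|>\theta$, and $0$ otherwise. Then $v(f)$ is simple, and we give $f$ the color of $v(f)$. The closure of some color class contains two antipodal points. So there are $f$ and $f'$ of the same color with $|f(i)+f'(i)|<2\theta$ for all $i \in [n]$. The vectors $v(f)$ and $v(f')$ are opposed, which proves the claim.

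The vertices of $G$ are the $j$-tuples of simple vectors. Two tuples are adjacent if they are opposed in at least one component. Let $Z(x)$ be the set of coordinates at which some component of $x$ is zero. For property~1, color $x$ by the $i$th entries of its $j$ components.

We prove property~2 by induction on $j$. The case $j=1$ is the claim. For $j>1$ and each simple $v$, the tuples with first component $v$ contain a monochromatic clique of size $2^{j-1}$. Give $v$ the color of this clique. By the claim, two opposed vectors get the same color, and the union of their cliques is the clique we need.
\end{proof}

The second family is Tutte's construction of triangle-free graphs of large chromatic number~\cite{descartes}. We need an additional property of it.

\begin{lemma}
\label{tutte}
For every $k\geq0$ there is a graph $H$ that is not $k$-colorable, together with a partition of its vertices into independent \emph{parts}, such that every set with at most one vertex from each part induces a forest.
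\end{lemma}

\begin{proof}
For $k=0$ take a single vertex. Let $H'$ be the graph for $k-1$, with $h'$ vertices. Take a new part $S$ with $k(h'-1)+1$ vertices. For each subset of $S$ of size $h'$, add a new copy of $H'$, with its own parts, and join it to the subset by a perfect matching. In a proper $k$-coloring one of these subsets would be monochromatic, and its copy of $H'$ would be $(k-1)$-colored. A set with at most one vertex per part induces a forest in each copy. It has at most one vertex in $S$, and that vertex has at most one neighbor in each copy.
\end{proof}

\subsection*{Proof of Theorem~\ref{main}}
Fix $k$. Take $H$ from Lemma~\ref{tutte}, and let $h$ be its number of vertices. Choose $j \geq 1$ with $2^j\geq h$, and put $\kappa=k^{j+1}$ and $z=j\kappa$. Let $b_0=\kappa h$, and for $0\leq r<z$ let
\[d_r=\lceil\log_2(2b_r)\rceil,\qquad K_r=k^{3d_r},\qquad b_{r+1}=2K_rb_r.\]
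All these numbers depend only on $k$.

Given a QBF $\Phi$, compute $m$, $C$, and $E$ as in Lemma~\ref{protocol}. Let $I$ be the disjoint union of $C$ and $E$. By repeating equations we may assume that $|I|>\kappa$. Construct $G$ as in Lemma~\ref{borsuk}, with $I$ in the role of $[n]$. We call the vertices of $G$ \emph{rows}, and write $|G|$ for their number. Choose a prime $q$ with $|G|b_z<q\leq2|G|b_z$. Through binary notation, we regard the elements of $\Z_q$ as distinct vectors in $\Z_2^\lambda$, where $\lambda=\lceil\log_2q\rceil$.

A row $x$ is \emph{tested} at position $t$ if $t\in C\cap Z(x)$. It \emph{watches} $t$ if it is tested at $t$, or if $y_t$ occurs in an equation in $Z(x)$. A row is tested at no more than $z$ positions and watches no more than $3z$. Let $r(x,t)$ be the number of positions greater than $t$ at which $x$ is tested.

\medskip\noindent{\bf The board.}
Every chip belongs to a row and carries a record of values for some of the $y_t$. New chips inherit the row and the record of the chip they replace. Initially each row has $b_z$ chips with empty records. There are stages $t=1,\ldots,m$, and stage $t$ consists of the following steps.
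\begin{itemize}
\item[(a)] For each row $x$ that is tested at $t$, let $r=r(x,t)$. Replace each chip $u$ of this row by chips $(u,M)$, one for each $d_r\times\lambda$ matrix $M$ over $\Z_2$. Perform a split of order $3d_r$ on this row.
\item[(b)] In each row that watches $t$, replace each chip by $q$ chips, one for each $e\in\Z_q$, and add $y_t=e$ to the record. Perform a filter in which any two chips that record different values for $y_t$ are incompatible.
\item[(c)] The chips of a row that is tested at $t$ now have the form $(u,M,e)$. Perform a filter in which distinct chips $(u,M,e)$ and $(u',M',e')$ of the same such row are incompatible if $u=u'$ or $Me=M'e'$.
\end{itemize}
Three more steps follow the last stage.
\begin{itemize}
\item[(d)] In each row $x$, remove the chips whose record violates an equation in $Z(x)$. Perform a split of order $j+1$ on all chips.
\item[(e)] Replace each chip $u$ by chips $(u,\eta)$, one for each vertex $\eta$ of $H$. We call $\eta$ the \emph{label}. Perform a filter in which distinct chips $(u,\eta)$ and $(u',\eta')$ are incompatible if $u=u'$, or if they are in different rows and their labels are in the same part of $H$.
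\item[(f)] Perform a split of order one on all chips.
\end{itemize}
Two chips are in conflict if their rows are adjacent in $G$ and their labels are adjacent in $H$.

The number of chips in a row is multiplied at most $4z+1$ times, each time by a factor that is polynomial in $q$. So the board can be constructed in polynomial time. By Lemma~\ref{board}, it remains to analyze the two games.

\medskip\noindent{\bf If $\Phi$ is true, Builder wins the $2$-game.}
In every filter, Builder ensures that no incompatible pair survives. After step (b) of stage $t$, all living chips that record a value for $y_t$ therefore record the same value. Call this value $y_t$, and put $y_t=0$ if there are no such chips.

In step (a) of stage $t\in C$, the values $y_1,\ldots,y_{t-1}$ are known. Builder chooses $e_1,e_2,e_3$ with $B_t\subseteq\{e_1,e_2,e_3\}$, and she colors $(u,M)$ with $(Me_1,Me_2,Me_3)$. This takes $2^{3d_r}$ colors, as allowed.

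Call a row \emph{thin} if it has at most one living chip. A row that is thin at the start of a stage is thin at its end. Indeed, only one value of $y_t$ survives step (b), and if the row is tested, only one descendant of each $u$ survives step (c). Moreover, if $y_t\in B_t$, then every row that is tested at $t$ is thin at the end of stage $t$. The reason is that all of its chips that survive step (a) have the same value of $My_t$, so that only one of them can survive step (c).

By Lemma~\ref{protocol}, some $i\in I$ is either an equation that $y$ violates or a challenge position with $y_i\in B_i$. In both cases, every row $x$ with $i\in Z(x)$ is thin after the removal in step (d). (In the first case it has no living chips at all.) For the split in step (d), Builder takes a proper $2^j$-coloring of the remaining rows, and she gives all rows with $i\in Z(x)$ one extra color. Each chip gets the color of its row. This takes at most $2^{j+1}$ colors.

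If Spoiler names a color other than the extra one, then the rows with living chips are independent in $G$, and no conflict can arise. If he names the extra color, then all rows are thin. Any two chips that survive step (e) then come from different chips, hence from different rows, and hence have labels in different parts. So their labels induce a forest in $H$. In step (f), Builder colors the chips by a proper $2$-coloring of this forest, and she wins.

\medskip\noindent{\bf If $\Phi$ is false, Spoiler wins the $k$-game.}
Spoiler chooses $y_1,\ldots,y_m$ one at a time. He maintains a set of living \emph{protected} chips whose records agree with his choices, and he ignores all other chips. After stage $t$, each row $x$ will have exactly $b_{r(x,t)}$ protected chips. This can be arranged for $t=0$, since $b_{r(x,0)}\leq b_z$.

If $t\notin C$, he lets $y_t=\sigma_t(y_1,\ldots,y_{t-1})$. In step (b) he transfers the protection to the chips that record this value.

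Now let $t\in C$. Consider a row $x$ that is tested at $t$, and let $r=r(x,t)$. The row has $b_{r+1}$ protected chips $u$. Builder uses at most $K_r$ colors in step (a), so Spoiler can name a color that is given to at least a fraction $1/K_r$ of the pairs $(u,M)$ with $u$ protected. Let $V_u$ be the set of matrices $M$ such that $(u,M)$ has this color. At least $b_r$ of the sets $V_u$ have density at least $1/(2K_r)$ in the set of all matrices. Otherwise their average density would be less than
\[\frac{b_r}{b_{r+1}}+\frac1{2K_r}=\frac1{K_r}.\]
Spoiler selects $b_r$ chips $u$ for which $V_u$ has density at least $1/(2K_r)$.

Call a vector $e$ \emph{exceptional} for a selected $u$ if $\{Me\mid M\in V_u\}$ has fewer than $b_r$ elements. Note that $b_r$ is at most half the size of $\Z_2^{d_r}$. If $e_1,\ldots,e_l$ are linearly independent and $M$ is uniformly random, then $Me_1,\ldots,Me_l$ are independent and uniform. So if these $l$ vectors are all exceptional for $u$, then $V_u$ has density at most $2^{-l}$, which gives $2^l\leq2K_r$. The exceptional vectors for $u$ therefore lie in a subspace with at most $2K_r$ elements. Thus each tested row has at most $2K_rb_r\leq b_z$ exceptional vectors in all.

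Since $q>|G|b_z$, after step (a) Spoiler can choose a value $y_t$ that is not exceptional for any selected chip in any row. In each tested row he then greedily picks $M_u\in V_u$, for the $b_r$ selected chips $u$, in such a way that the vectors $M_uy_t$ are distinct. He protects the chips $(u,M_u,y_t)$. In the other rows that watch $t$, he transfers the protection to the chips that record $y_t$. The protected chips are pairwise compatible in steps (b) and (c), so he can keep them alive.

After stage $m$, the sequence $y$ solves $E$. So no protected chip is removed in step (d), and each row has $b_0=\kappa h$ protected chips. In the split of step (d), Builder has $\kappa$ colors. Assign to each row a color that she gives to at least $h$ of its protected chips. By Lemma~\ref{borsuk}, there is a clique of $2^j\geq h$ rows that are assigned the same color. Spoiler names this color.

He associates a different row of the clique with each part of $H$. For each vertex $\eta$ of $H$, he chooses a different living chip $u_\eta$ in the row associated with the part of $\eta$. The chips $(u_\eta,\eta)$ are pairwise compatible, so he keeps them alive in step (e). Since $H$ is not $k$-colorable, in step (f) two of these chips with adjacent labels get the same color. Adjacent labels lie in different parts, so the rows of these two chips are adjacent in $G$. Spoiler names their color and wins.\hfill$\Box$

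\subsection*{The Size of the Gap}
Why doesn't this construction give the gap of Theorem~\ref{dead}? Its running time is polynomial only for fixed $k$. The next theorem shows that no other construction can give that gap either, unless $\mathrm{P}=\mathrm{PSPACE}$.

\begin{theorem}
\label{easy}
There is a polynomial-time algorithm that accepts every poor man's formula that is satisfiable on $\Tree$, and such that every accepted formula of length $N$ has a model without dead ends and with at most $7N^{2/3}$ successors per world.
\end{theorem}

\begin{proof}
We use two facts from~\cite[Theorem 4.1 and its proof]{hem01}. Poor man's $\Fser$ satisfiability is in P. And a poor man's formula is $\Fser$ satisfiable if and only if every two of its conjuncts, not necessarily distinct, are jointly $\Fser$ satisfiable.

A node of depth $t$ has one ancestor node at each smaller depth. Call two nodes of depth $t$ \emph{linked} if there is no smaller depth at which their ancestors are two different diamonds. Say that $\Diamond\xi$ and $\Diamond\xi'$ \emph{clash} if $\xi\wedge\xi'$ is not $\Fser$ satisfiable. The algorithm accepts $\phi$ if $\phi$ is $\Fser$ satisfiable and there are no three diamonds that are pairwise linked and pairwise clashing.

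In a model of $\phi$ without dead ends, any set of pairwise linked nodes holds at a common world. This follows by induction on the depth, since the parents of these nodes are pairwise linked and include at most one diamond. Three pairwise clashing diamonds at one world need three successors. So every formula that is satisfiable on $\Tree$ is accepted.

Suppose that $\phi$ is accepted. We build a tree in which each world carries an $\Fser$ satisfiable set $X$ of nodes, starting with the conjuncts of $\phi$. Partition the diamonds of $X$ into classes $Y$ without clashes, and create a successor carrying $X/Y$ for each class. If there are no diamonds, create one successor carrying $X/\emptyset$. Any two members of $X/Y$ are jointly $\Fser$ satisfiable, and hence so is $X/Y$. Making the literals in each $X$ true gives a model of $\phi$. It remains to keep the number of classes small.

Call a world \emph{crowded} if it carries more than $N^{2/3}$ diamonds. Each path has at most $N^{1/3}$ crowded worlds. At all other worlds we use singleton classes. At crowded worlds we will make sure that each class with two or more members has total length at most $N^{1/3}$.

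Consider a crowded world. Call one of its diamonds \emph{old} if it lies inside a member of a non-singleton class that was used on the path from the root. There are at most $N^{1/3}\cdot N^{1/3}$ old diamonds, and at most $N^{2/3}$ diamonds of length greater than $N^{1/3}$. Put all of these into singleton classes.

Two diamonds at this world that are not linked are both old. So the remaining diamonds are pairwise linked, and their clash graph is triangle-free. It can be properly colored with at most $2\sqrt N+1$ colors, as in~\cite{wigderson}: remove independent neighborhoods of size at least $\sqrt N$ as long as possible, and color the rest greedily. Within each color, start from singletons and merge classes as long as their total length stays at most $N^{1/3}$. Then all classes but one of each color have total length greater than $N^{1/3}/2$. Altogether there are at most $4N^{2/3}+2\sqrt N+1\leq7N^{2/3}$ classes.
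\end{proof}

We do not know where, between constant gaps and $7N^{2/3}$, the problem for $\Tree$ stops being PSPACE-hard.

\section{Other Restrictions on the Number of Successors}

The logic \ALEN\ contains poor man's logic, the constants, and the number restrictions $(\leq\! n)$, which say that the current world has at most $n$ successors. Its satisfiability problem remains hard even if these restrictions may be violated by a wide margin.

\begin{corollary}
Let $0<\varepsilon<1$. For variable-free poor man's formulas $\phi$ with constants, let $\phi_n=\phi\wedge\bigwedge_{i=0}^{\md(\phi)}\Box^i(\leq\! n)$. It is PSPACE-hard to distinguish the case that $\phi_2$ is satisfiable from the case that $\phi_n$ is unsatisfiable for all $n\leq|\phi|^{1-\varepsilon}$.
\end{corollary}

\begin{proof}
As in~\cite[Theorem 5.1]{hem01}, $\phi_n$ is satisfiable if and only if $\phi$ is $\Fle{n}$ satisfiable. Apply Theorem~\ref{dead}.
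\end{proof}

Because Theorem~\ref{main} has slack, it also applies to trees whose branching is irregular. Such trees need not be described by any algorithm.

\begin{corollary}
Let ${\cal F}\subseteq\Fle{k}$ and $\ell\geq1$. Suppose that for every $n$, the class ${\cal F}$ contains a tree in which every world of depth at most $n$ has at least two descendants at distance exactly $\ell$. Then one-variable poor man's satisfiability with respect to ${\cal F}$ is PSPACE-hard.
\end{corollary}

\begin{proof}
Let $\phi$ be the formula from the proof of Theorem~\ref{main} for the bound $k^\ell$. Obtain $\phi'$ by replacing each $\Box$ by $\Box^\ell$ and each $\Diamond$ by $\Diamond^\ell$. If $\phi'$ is satisfiable on $\langle W,R\rangle\in{\cal F}$, then $\phi$ is satisfiable on $\langle W,R^\ell\rangle\in\Fle{k^\ell}$.

Conversely, suppose that $\phi$ holds at the root of a model based on $\Tree$. Take a tree in ${\cal F}$ as in the hypothesis, with $n=\ell\cdot\md(\phi)$. Map its root to the root of $\Tree$. Down to depth $n$, map the descendants at distance $\ell$ of each mapped world onto the two successors of its image. Pulling back the valuation makes $\phi'$ true at the root.
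\end{proof}

For example, this covers the unraveling of every finite strongly connected directed graph that has a vertex of out-degree at least two.

Finally, we record the classification of all classes that are defined by a set of permitted out-degrees. For a nonempty set $D$ of natural numbers, let ${\cal F}_D$ be the class of frames in which the number of successors of every world belongs to $D$.

\begin{theorem}
Poor man's satisfiability with respect to ${\cal F}_D$ is
\begin{enumerate}
\item in P if $D\subseteq\{0,1\}$,
\item PSPACE-complete, already with one variable, if $D$ is finite and $\max D\geq2$,
\item coNP-complete if $D$ is infinite and $0\in D$, and
\item in P if $D$ is infinite and $0\notin D$.
\end{enumerate}
\end{theorem}

\begin{proof}
The case $D=\{0\}$ is trivial. In a tree model we can raise any positive out-degree by duplicating subtrees, without changing the truth of any formula. So for infinite $D$, the problem is the same as for all frames if $0\in D$, and the same as for $\Fser$ if $0\notin D$. Parts 3 and 4 follow from~\cite{ss,dhlsnn} and~\cite{hem01}.

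For finite $D$ with maximum $k\geq1$, the problem is the same as for $\Fle{k}$ if $0\in D$, and the same as for $\Fle{k}\cap\Fser$ if $0\notin D$. The algorithm of Theorem~\ref{linear} decides the first problem. It decides the second if we let it continue with $X/\emptyset$ when $X$ is nonempty and has no diamonds. It runs in alternating polynomial time, and for $k=1$ it is deterministic. For $k\geq2$, hardness follows from Theorem~\ref{main}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{afl} N. Alon, P. Frankl, and L. Lov\'asz. The chromatic number of Kneser hypergraphs. \emph{Trans. Amer. Math. Soc.} 298:359--370, 1986.

\bibitem{survey} N. Bezhanishvili, B. ten Cate, A. Ganguly, and A. Meier. Modal fragments. arXiv:2603.05055, 2026.

\bibitem{cfls} A. Condon, J. Feigenbaum, C. Lund, and P. Shor. Probabilistically checkable debate systems and nonapproximability of PSPACE-hard functions. \emph{Chicago J. Theoret. Comput. Sci.}, 1995.

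\bibitem{descartes} B. Descartes. Solution to advanced problem 4526. \emph{Amer. Math. Monthly} 61:352--353, 1954.

\bibitem{drs} I. Dinur, O. Regev, and C. Smyth. The hardness of 3-uniform hypergraph coloring. \emph{Combinatorica} 25:519--535, 2005.

\bibitem{dhlsnn} F. Donini, B. Hollunder, M. Lenzerini, A. Marchetti Spaccamela, D. Nardi, and W. Nutt. The complexity of existential quantification in concept languages. \emph{Artificial Intelligence} 53:309--327, 1992.

\bibitem{dlnn} F. Donini, M. Lenzerini, D. Nardi, and W. Nutt. The complexity of concept languages. \emph{Information and Computation} 134:1--58, 1997.

\bibitem{fglss} U. Feige, S. Goldwasser, L. Lov\'asz, S. Safra, and M. Szegedy. Interactive proofs and the hardness of approximating cliques. \emph{J. ACM} 43:268--292, 1996.

\bibitem{hem01} E. Hemaspaandra. The complexity of poor man's logic. \emph{J. Logic and Computation} 11:609--622, 2001. Corrected version: arXiv:cs/9911014.

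\bibitem{hs} E. Hemaspaandra and H. Schnoor. On the complexity of elementary modal logics. In \emph{Proc. STACS}, 2008. arXiv:0802.1884.

\bibitem{hss} E. Hemaspaandra, H. Schnoor, and I. Schnoor. Generalized modal satisfiability. \emph{J. Comput. System Sci.} 76:561--578, 2010.

\bibitem{jerabek} E. Je\v{r}\'abek. On the proof complexity of logics of bounded branching. arXiv:2004.11282, 2020.

\bibitem{ladner} R. Ladner. The computational complexity of provability in systems of modal propositional logic. \emph{SIAM J. Comput.} 6:467--480, 1977.

\bibitem{lfkn} C. Lund, L. Fortnow, H. Karloff, and N. Nisan. Algebraic methods for interactive proof systems. \emph{J. ACM} 39:859--868, 1992.

\bibitem{matousek} J. Matou\v{s}ek. \emph{Using the Borsuk--Ulam Theorem}. Springer, 2003.

\bibitem{mok} J. Michaliszyn, J. Otop, and E. Kiero\'nski. On the decidability of elementary modal logics. \emph{ACM Trans. Comput. Logic} 17(1), 2015.

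\bibitem{rybakov} M. Rybakov and D. Shkatov. Complexity of finite-variable fragments of propositional modal logics of symmetric frames. arXiv:1910.02257, 2019.

\bibitem{ss} M. Schmidt-Schau{\ss} and G. Smolka. Attributive concept descriptions with complements. \emph{Artificial Intelligence} 48:1--26, 1991.

\bibitem{shamir} A. Shamir. IP = PSPACE. \emph{J. ACM} 39:869--877, 1992.

\bibitem{shapirovsky} I. Shapirovsky. Satisfiability problems on sums of Kripke frames. arXiv:2012.15347.

\bibitem{shen} A. Shen. IP = PSPACE: simplified proof. \emph{J. ACM} 39:878--880, 1992.

\bibitem{wigderson} A. Wigderson. Improving the performance guarantee for approximate graph coloring. \emph{J. ACM} 30:729--735, 1983.

\end{thebibliography}

\end{document}
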